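\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{cond}[theorem]{Condition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Osc}{{\rm Osc}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }
\newcommand{\ink}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\bf STABILITY OF MULTICLASS QUEUEING NETWORKS\\ WITH STATIONARY ERGODIC INPUT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract}:
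We study open multiclass queueing networks whose arrivals, service times and
routes are jointly stationary and ergodic, with finite means and arbitrary
dependence. We show that stability of the fluid model implies the existence
of a stationary regime. This is deduced from a pathwise estimate: the backlog
never exceeds a constant multiple of a Loynes variable of the input. Under the
state space collapse and reflection conditions of heavy traffic theory, the
estimate holds uniformly as the load tends to one. It then gives the order of
the steady-state backlog under long-range dependent or heavy-tailed input, and
steady-state limit theorems in which the limit is a reflected fractional
Brownian motion.

\bigskip
\noindent{\bf Keywords}: Fluid model. Loynes variable. Stationary regime.
Heavy traffic.

\section{Introduction}

This paper concerns open networks in which $J$ single-server stations process
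$K$ classes of jobs, with arbitrary feedback. The input is described by a
vector-valued random measure $X$ on the time axis, which counts the routing
decisions and the amounts of service requested by arriving jobs. We assume
only that the input is stationary and ergodic and that $x=\EE X(0,1]$ is
finite. For $\eta>0$ let
\begin{equation}\label{eq:L}
 L_\eta(t)=\sup_{v\ge0}\big\{|X(t-v,t]-vx|-\eta v\big\}.
\end{equation}
By the ergodic theorem, this is a finite stationary process. It is a two-sided
version of Loynes' expression \cite{loynes} for the workload of a single queue
with spare capacity $\eta$.

There are two general approaches to the stability of networks. The first
extends Loynes' construction and allows stationary ergodic input. It was
carried out for single-class networks by Foss \cite{foss} and by Baccelli and
Foss \cite{bf94}, and for monotone separable networks in \cite{bf95}. It rests
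on monotonicity, which multiclass networks with feedback lack. The second
approach deduces stability from that of a deterministic fluid model. It is due
to Rybko and Stolyar \cite{rs}, Dai \cite{dai} and Stolyar \cite{sto}, and to
Dupuis and Williams \cite{dw} for reflecting Brownian motion; see
\cite{brsurvey}. It covers multiclass networks, but it works with a Markov
process, usually built from independent i.i.d.\ sequences.

Two results on fluid models dispense with the Markov property. Chen
\cite{chen} shows that a law of large numbers for the input suffices for rate
stability, which says only that the backlog is $o(t)$. Gamarnik \cite{gam}
obtains bounded queues when the deviations of the input from its mean are
bounded by a constant. To our knowledge it has remained open whether fluid
stability yields a stationary regime, or even tightness, for general
stationary ergodic input.

The gap is wider in heavy traffic. Bramson \cite{br98} and Williams
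\cite{wil2} give conditions for the convergence of multiclass networks on
finite time intervals. Steady-state results were obtained in \cite{gz,bl} for
single-class networks and in \cite{gur,yy,bdm} for multiclass networks, all of
them with i.i.d.\ primitives having at least two moments. For long-range
dependent input, fractional Brownian approximations are studied in
\cite{kl,maj,del}. We know of no steady-state result for multiclass networks
with feedback under such input.

The present work addresses both questions. Our basic result (Theorem
\ref{th:bound}) is that, if the fluid model is stable, then there are
constants $c$ and $\eta$ such that, on every sample path and at every time,
\begin{equation}\label{eq:intro}
 \mbox{backlog at time } t\ \le\ c\,L_\eta(t).
\end{equation}
The existence of a stationary regime follows. If the input has long gaps with
positive conditional probability, then this regime is unique and every initial
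state couples with it (Theorem \ref{th:stat}). When the loads are $1-O(\eps)$
and the usual heavy traffic conditions hold, (\ref{eq:intro}) remains true with
$\eta$ replaced by $\eta\eps$ and with $c$ independent of $\eps$ (Theorem
\ref{th:ht}). Thus input with Hurst exponent $\beta$ produces a steady-state
backlog of order at most $\eps^{-\beta/(1-\beta)}$, as it does in a single
queue. When the scaled input has a continuous limit, we show that the scaled
stationary queue lengths are tight and that their limit points are stationary
reflected processes. We prove full convergence when the reflection matrix is an
$M$-matrix (Theorem \ref{th:lim}). The heavy traffic results apply to all FIFO
networks of Kelly type and to all networks under head-of-the-line proportional
processor sharing (HLPPS).

The proofs use the fact that a homogeneous system which empties in a uniform
finite time still contracts under small perturbations. This principle underlies
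\cite{dw,dai}, and it was applied to deterministic input in \cite{gam}. We
apply it to the age of the oldest unfinished request. Unlike the queue length,
the age identifies the stretch of past input on which the current state
depends. The contraction can therefore be iterated over windows that shrink
geometrically toward a fixed time $t$, and all of these windows are controlled
by the one variable $L_\eta(t)$. In heavy traffic the contraction is obtained
by combining hydrodynamic limits with an oscillation inequality. This
combination is due to \cite{br98,wil1,wil2}, and is also used in \cite{yy}.

Section 2 contains the model, the assumptions and the results. In Section 3 we
derive the results from three deterministic estimates, which are proved in
Section 4. The appendix contains some auxiliary arguments.

We write $|\cdot|$ for the $\ell^1$ norm and for the length of an interval,
$e$ for the vector of ones, and $P'$ for the transpose of $P$. Vector
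inequalities are componentwise. The oscillation of $f$ over an interval,
$\sup_{s,t}|f(t)-f(s)|$, is denoted by $\Osc(f)$. The letter $c$ stands for a
positive constant that may differ between occurrences.

\section{Setting and results}

Class $k$ is served at station $j(k)$, and every station serves some class.
Let $C$ be the $J\times K$ matrix with entries $C_{jk}=1_{\{j(k)=j\}}$.

Our description of the input follows that of \cite{bf94} for single-class
networks. An {\em itinerary} is a finite sequence
$(k_1,\sigma_1),\ldots,(k_r,\sigma_r)$ of classes and positive service times.
An {\em input} is an ordered sequence of arrival times in $\R$, finitely many
in each bounded interval, each marked with an itinerary. Simultaneous arrivals
are allowed. Each class has a list of {\em instructions}. At an arrival time a
job enters class $k_1$ and, for $i=1,\ldots,r$ in turn, the instruction
$(\sigma_i,k_{i+1})$ is {\em issued}, that is, appended to list $k_i$. Here
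$k_{r+1}=0$, and we say that this instruction {\em points to} $k_{i+1}$. A job
entering class $k$ takes the first instruction of list $k$ that has not yet
been taken. It receives the service specified there, and then moves to the
class pointed to, or leaves if that class is $0$.

Let $N_{kl}(I)$ be the number of instructions issued to list $k$ during $I$
that point to $l\in\{0,\ldots,K\}$. Let $V_k(I)$ be the total service time of
the instructions issued to list $k$ during $I$. Put $X=((N_{kl}),(V_k))$. The
number of external arrivals to class $k$ during $I$ is
$\sum_{l\ge0}N_{kl}(I)-\sum_{l\ge1}N_{lk}(I)$.

\begin{cond}\label{c:input}
The input is stationary and ergodic under time shifts. The vector
$x=\EE X(0,1]$ is finite, and $\lambda_k=\sum_l\EE N_{kl}(0,1]$ is positive for
every $k$.
\end{cond}

Define $P_{kl}$ and $m_k$ by $\EE N_{kl}(0,1]=\lambda_kP_{kl}$ and
$\EE V_k(0,1]=\lambda_km_k$. The matrix $P=(P_{kl})_{k,l\ge1}$ has spectral
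radius less than one. Otherwise some nonempty set of classes would a.s.\ never
be left, whereas itineraries are finite. Set
$$
 M=\diag(m),\qquad Q=(I-P')^{-1},\qquad \alpha=(I-P')\lambda,\qquad
 \rho=CM\lambda .
$$
Thus $\alpha$ is the vector of external arrival rates and $\rho$ is the vector
of loads.

\begin{remark}\rm
{\bf (a)} Suppose the itineraries are independent Markov paths with independent
service times. Then the lists are independent i.i.d.\ sequences, and with
renewal arrivals we recover the model of \cite{dai}.

{\bf (b)} Suppose the routes are fixed, with one class for each route and
stage. Then every job executes its own itinerary. Its successive service times
may be dependent, as they are for a packet that keeps its length.
\end{remark}

The network is either started empty at a time $s$ and fed with the input after
$s$, or run on all of $\R$. An instruction is {\em pending} at $t$ if it has
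been issued, but not completed, by time $t$. Let $U_k(t)$ be the number of
pending instructions in list $k$, and $U_{kl}(t)$ the number of these that
point to $l$. Let $B_k(t)$ be the service they still require. The number of
jobs in class $k$ is
\begin{equation}\label{eq:Z}
 Z_k(t)=U_k(t)-\sum_{l\ge1}U_{lk}(t),
\end{equation}
and these jobs hold the first $Z_k(t)$ pending instructions of list $k$. In
particular, a job always finds an instruction. The {\em age} $H(t)$ is the time
elapsed since the oldest pending instruction was issued, with $H(t)=0$ if there
is none. Since $t-H(t)$ is nondecreasing,
\begin{equation}\label{eq:slope}
 H(t)\le H(t_0)+t-t_0,\qquad t\ge t_0 .
\end{equation}
We measure the backlog by $S(t)=H(t)+|Z(t)|+|B(t)|$.

\begin{defn}\label{d:traj}
A {\em trajectory} consists of completion times for the instructions (possibly
infinite) and of nondecreasing Lipschitz functions $T_k$, the cumulative
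service given to class $k$, such that $H<\infty$, $Z\ge0$, and the following
hold.
\begin{enumerate}
\item Each list is completed in order, and service to class $k$ goes to the
first pending instruction of list $k$. An instruction never receives more than
its service time, and has received all of it when it is completed.
\item For a.e.\ $t$, $\dot T_k(t)=0$ if $Z_k(t)=0$, and $(C\dot T(t))_j=1$ if
$(CZ(t))_j>0$.
\end{enumerate}
A trajectory is {\em tempered} if it is started empty at a finite time, or if
it is defined on $\R$ and $\liminf_{u\to\infty}H(-u)/u=0$.
\end{defn}

Every stationary trajectory is a.s.\ tempered, because $H(-u)/u\to0$ in
probability. We fix one of the following disciplines. The requirements are
imposed for a.e.\ $t$.
\begin{itemize}
\item {\em Non-idling}: nothing further is required. This covers all non-idling
head-of-the-line policies at once.
\item {\em Priority}: each station serves its nonempty class of highest rank,
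with preemption.
\item {\em FIFO}: among the jobs present, each station serves only those that
entered it earliest.
\item {\em HLPPS}: $\dot T_k=Z_k/(CZ)_{j(k)}$ whenever the denominator is
positive.
\end{itemize}
These definitions leave the treatment of simultaneous events open. For
instance, a job that is preempted at the very instant its service ends may
depart later. For the last three disciplines we call a trajectory {\em
standard} if jobs depart as soon as their service ends and, under FIFO,
simultaneous entries are queued in the order of their class indices. There is
exactly one standard trajectory started empty at a given time.

\begin{defn}\label{d:fluid}
A {\em fluid solution} for $x$ is a Lipschitz pair $(Z,T)$ on $[0,\infty)$,
with $T$ nondecreasing and $T(0)=0$, such that
$$
 Z(t)=Z(0)+\alpha t-(I-P')M^{-1}T(t)\ge0,
$$
and $te-CT(t)$ is nondecreasing, its $j$th coordinate increasing only when
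$W_j(t)=0$. Here $W=CMZ$. The discipline adds the following requirement for
each $k$.
\begin{itemize}
\item Priority: $t-\sum_lT_l(t)$ increases only when $\sum_lZ_l(t)=0$. The sums
run over the classes at station $j(k)$ whose rank is at least that of $k$.
\item FIFO: $T_k(t+W_{j(k)}(t))-T_k(t)=m_kZ_k(t)$.
\item HLPPS: $\dot T_k=Z_k/(CZ)_{j(k)}$ whenever the denominator is positive.
\end{itemize}
\end{defn}
This is the usual fluid model; see \cite{brsurvey}. If $(Z,T)$ is a fluid
solution, then so is $a(Z,T)(\cdot/a)$ for every $a>0$.

\begin{cond}\label{c:stable}
There is $\tau>0$ such that every fluid solution satisfies $Z(t)=0$ for
$t\ge\tau|Z(0)|$.
\end{cond}

We now state the basic estimate. It is deterministic, and holds for every
input when $L_\eta$ is formed with the given vector $x$.

\begin{theorem}\label{th:bound}
Assume Condition \ref{c:stable}. There are $c,\eta>0$, depending only on $x$,
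$C$ and the discipline, such that every tempered trajectory satisfies
\begin{equation}\label{eq:bound}
 S(t)\le c\,L_\eta(t)\qquad\mbox{for all } t .
\end{equation}
\end{theorem}

\begin{remark}\rm\label{r:init}
An initial population is represented by adding a finite batch of arrivals at
some time $s$. Let $b$ be the resulting increase of $|X|$. For the modified
input, the terms with $v>t-s$ in (\ref{eq:L}) are at most
$|X(s,t]-(t-s)x|-\eta(t-s)+L_\eta(s)+b$. Under Condition \ref{c:input} this
tends to $-\infty$ as $t\to\infty$. Hence (\ref{eq:bound}), with the original
$L_\eta$, holds for all large $t$.
\end{remark}

Uniqueness of the stationary regime will be proved under the following analogue
of the assumption in \cite{dai} that interarrival times are unbounded.

\begin{cond}\label{c:gap}
For every $g>0$, the conditional probability that no job arrives in $(0,g]$,
given the input up to time $0$, is a.s.\ positive.
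\end{cond}

\begin{theorem}\label{th:stat}
Let the discipline be priority, FIFO or HLPPS, and assume Condition
\ref{c:input}. Suppose that the conclusion of Theorem \ref{th:bound} holds, as
it does under Condition \ref{c:stable}.
\begin{enumerate}
\item On an extension of the probability space there is a trajectory on $\R$
that is jointly stationary with the input.
\item If Condition \ref{c:gap} also holds, then there is a.s.\ exactly one
tempered standard trajectory on $\R$. It is stationary, and its state at time
$t$ is a function of the input up to $t$. Every standard trajectory started at
a finite time from a finite population coincides with it from some finite time
on.
\end{enumerate}
\end{theorem}

A network is of {\em Kelly type} if $m_k$ depends only on $j(k)$. When
$\rho<e$, Condition \ref{c:stable} holds for FIFO networks of Kelly type
\cite{br96a}, for HLPPS networks \cite{br96b}, and for reentrant lines under
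first-buffer-first-served or last-buffer-first-served priorities \cite{daiw}.
We therefore have the following.

\begin{cor}
Each of these networks has a stationary regime for every input that satisfies
Condition \ref{c:input} and has $\rho<e$.
\end{cor}

We turn to heavy traffic. Consider a family of inputs, indexed by a sequence
$\eps\downarrow0$ in $(0,1]$, each of which satisfies Condition \ref{c:input}.
The matrix $C$ and the discipline are fixed. We assume that
$$
 x^\eps\to x,\qquad e-\rho^\eps=\eps\gamma^\eps,\qquad \gamma^\eps\to\gamma>0 ,
$$
where the limit $x$ has $\lambda>0$, $m>0$, and $P$ of spectral radius less than
one. From here on, parameters without a superscript refer to the limit, and
$W=CMZ$ also for trajectories. Recall that a matrix is {\em completely-${\cal
S}$} if each of its principal submatrices maps some positive vector to a
positive vector.

\begin{cond}\label{c:ht}
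\begin{enumerate}
\item There are a $K\times J$ matrix $\Delta$ with $CM\Delta=I$, and a
nonincreasing function $h:[0,\infty)\to[0,\infty)$ tending to $0$, with the
following property. For every fluid solution for $x$ with $|Z(0)|\le1$ there is
$w\in\R^J$ such that $|Z(t)-\Delta w|\le h(t)$ for all $t$.
\item The matrix $G=CMQ\Delta$ is invertible, and $R=G^{-1}$ is
completely-${\cal S}$.
\item There is $\tau>0$ with the following property. Let $w,y$ be continuous on
an interval $[0,\theta]$, with
$$
 w(t)=w(0)-tR\gamma+Ry(t)\ge0,
$$
where $y(0)=0$, $y$ is nondecreasing, and $y_j$ increases only when $w_j=0$.
Then $w(t)=0$ for $\tau|w(0)|\le t\le\theta$.
\end{enumerate}
\end{cond}
Parts 1 and 2 are conditions used for convergence on finite intervals in
\cite{br98,wil2,bd}. Part 3 is the finite-time form of the stability condition
of \cite{dw}. None of them involves more than the first moments of the input.

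\begin{theorem}\label{th:ht}
Assume Condition \ref{c:ht}. There are $c,\eta,\eps_0>0$ such that, for
$\eps\le\eps_0$, every tempered trajectory of network $\eps$ satisfies
\begin{equation}\label{eq:ht}
 S^\eps(t)\le c\,L^\eps_{\eta\eps}(t)\qquad\mbox{for all } t .
\end{equation}
\end{theorem}
In particular, Theorem \ref{th:stat} provides stationary trajectories for all
small $\eps$.

\begin{cor}\label{cor:order}
Assume Condition \ref{c:ht}. Suppose that for some $p>0$ and $\beta\in(0,1)$,
uniformly in $\eps$,
\begin{equation}\label{eq:mom}
 \EE\sup_{0\le v\le u}|X^\eps(-v,0]-vx^\eps|^p\le cu^{p\beta},\qquad u\ge1 .
\end{equation}
Then, for $\eps\le\eps_0$, all stationary trajectories satisfy
$$
 \PP\big(S^\eps(0)>y\,\eps^{-\beta/(1-\beta)}\big)\le c\,y^{-p(1-\beta)},
 \qquad y\ge1 .
$$
\end{cor}

\begin{remark}\rm
Assumption (\ref{eq:mom}) covers long-range dependent input with Hurst exponent
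$\beta$, with $p=2$. It also covers compound Poisson input with moments of order
$p\in(1,2]$, with $\beta=1/p$. The order $\eps^{-\beta/(1-\beta)}$ cannot be
improved. Indeed,
$(CB^\eps)_j(0)\ge(CV^\eps)_j(-u,0]-u$ for every $u$. If the work brought to
station $j$ in time $u$ exceeds its mean by $cu^\beta$ with probability bounded
below, take $u$ to be a small multiple of $\eps^{-1/(1-\beta)}$.
\end{remark}

For the limit theorem, let $b_\eps>0$. Let $\hat X^\eps$ be the process on $\R$
that vanishes at $0$ and has increments
$$
 \hat X^\eps(t)-\hat X^\eps(s)=b_\eps^{-1}X^\eps(b_\eps s/\eps,\,b_\eps t/\eps]
 -(t-s)x^\eps/\eps .
$$
Take any stationary trajectories, and put
$\hat Z^\eps(t)=b_\eps^{-1}Z^\eps(b_\eps t/\eps)$. Convergence of processes is
with respect to the topology of locally uniform convergence on $\R$.

\begin{theorem}\label{th:lim}
Assume Condition \ref{c:ht}. Suppose that $\hat X^\eps\Rightarrow\xi$, where
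$\xi$ is continuous, and that $\{L^\eps_{a\eps}(0)/b_\eps\}$ is tight for each
$a>0$. Let $\zeta=C\xi^V$, where $\xi^V$ consists of the coordinates of $\xi$
that correspond to $V$.
\begin{enumerate}
\item Every subsequence of $(\hat X^\eps,\hat Z^\eps)$ has a further
subsequence converging in law to a process of the form $(\xi,\Delta w)$. Here
$w\ge0$ is continuous and jointly stationary with the increments of $\xi$, and
\begin{equation}\label{eq:sp}
 w(t)-w(s)=R\big(\zeta(t)-\zeta(s)-\gamma(t-s)\big)+R\big(y(t)-y(s)\big),
\end{equation}
where $y$ is continuous and nondecreasing and $y_j$ increases only when
$w_j=0$.
\item If the off-diagonal entries of $R$ are nonpositive, then the law of
$(\xi,w)$ is uniquely determined, and
$(\hat X^\eps,\hat Z^\eps)\Rightarrow(\xi,\Delta w)$.
\end{enumerate}
\end{theorem}
Under (\ref{eq:mom}), the tightness assumption holds with
$b_\eps=\eps^{-\beta/(1-\beta)}$; see (\ref{eq:tail}) below. This is the
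normalization under which long-range dependent input converges to fractional
Brownian motion, and $w$ is then a stationary reflected fractional Brownian
motion. For general $R$ we do not claim that the limit is unique.

\begin{prop}\label{p:ex}
Condition \ref{c:ht} holds, for every $\gamma>0$, for FIFO networks of Kelly
type and for HLPPS networks. In these networks the off-diagonal entries of $R$
are nonpositive if $J=2$, or if each station serves a single class.
\end{prop}

\section{Proofs of the main results}

Say that an input is {\em $\delta$-regular} on an interval $I$ if
$|X(I')-|I'|x|\le\delta$ for every interval $I'\subset I$, single points
included. For network $\eps$ we use $x^\eps$ in this definition. Every
subinterval of $[t-v,t]$ is a difference of two intervals with right endpoint
$t$. Hence
\begin{equation}\label{eq:reg}
 \mbox{the input is $2(L_\eta(t)+\eta v)$-regular on $[t-v,t]$.}
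\end{equation}
Moreover $|Z(t)|+|B(t)|\le|X[t-H(t),t]|$, and so
\begin{equation}\label{eq:SH}
 S(t)\le(1+|x|+\eta)H(t)+L_\eta(t).
\end{equation}
It therefore suffices to bound the age.

The next three statements are proved in Section 4. Each of them holds for all
inputs, all trajectories, all times $t_0$ and all $n>0$.

\begin{prop}\label{p:step}
Assume Condition \ref{c:stable}. There are $\tau_0,\eta_0>0$ and
$\Lambda\ge2\tau_0$ with the following property. If $H(t_0)\le n$ and the input
is $\eta_0n$-regular on $[t_0-H(t_0),t_0+\Lambda n]$, then
$H(t_0+\tau_0n)\le n/2$.
\end{prop}

\begin{prop}\label{p:htstep}
Assume Condition \ref{c:ht}. There are $\theta,\Lambda,c_1,\eta_0>0$ and
$\eps_0\in(0,\theta/\Lambda]$ with the following property. Let $\eps\le\eps_0$
and $0\le u\le\theta n/\eps$. If $H(t_0)\le n$ and the input is
$\eta_0n$-regular on $[t_0-H(t_0),t_0+u+\Lambda n]$, then $H(t_0+u)\le c_1n$. If
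moreover $u=\theta n/\eps$, then $H(t_0+u)\le n/2$.
\end{prop}

\begin{lemma}\label{l:ssc}
Assume Condition \ref{c:ht}. There is $c_2$ such that for all $A\ge1$ and
$\kappa>0$ there are $0<\ell\le\Lambda_1$ and $\eta_1,\eps_1>0$ with the
following property. If $\eps\le\eps_1$, $H(t_0)\le An$, and the input is
$\eta_1n$-regular on $[t_0-H(t_0),t_0+\Lambda_1n]$, then
\begin{align}
 |Z(t)-\Delta W(t)|+|CB(t)-GW(t)|&\le\kappa n &&\mbox{for } t=t_0+\ell n,
 \label{eq:ssc1}\\
 |Z(t)|&\le c_2(H(t_0)+n) &&\mbox{for } t_0\le t\le t_0+\ell n.\label{eq:ssc2}
\end{align}
\end{lemma}

We also use the oscillation inequality \cite[Theorem 5.1]{wil1}. It states that
for a completely-${\cal S}$ matrix $R$ there is a constant $c$ with the
following property. Let $w=f+Ry\ge0$ on a compact interval, where $f$ is right
continuous with left limits, $y$ is continuous and nondecreasing, and $y_j$
increases only when $w_j=0$. Then
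\begin{equation}\label{eq:osc}
 \Osc(w)+\Osc(y)\le c\,\Osc(f).
\end{equation}
It will be applied with the idle time $Y(t)=te-CT(t)$. By Definition
\ref{d:traj}, $Y_j$ increases only when $W_j=0$, and
\begin{equation}\label{eq:work}
 CB(t)-CB(s)=CV(s,t]-(t-s)e+Y(t)-Y(s).
\end{equation}

\pf{Theorem \ref{th:bound}}
Take the constants of Proposition \ref{p:step} and let
$\eta=\eta_0/(4(\Lambda+1))$. Fix $t$ and write $L=L_\eta(t)$, which we may
assume finite. Call $u\ge0$ {\em good} if the trajectory is defined at $t-u$ and
$H(t-u)\le u/\Lambda$. A good $u$ exists because the trajectory is tempered. If
it is started at $s$, take $u=t-s$.

Let $u$ be good, with $u>4\Lambda L/\eta_0$, and put $n=u/\Lambda$ and
$t_0=t-u$. The interval $[t_0-H(t_0),t_0+\Lambda n]$ is contained in
$[t-(\Lambda+1)n,t]$. By (\ref{eq:reg}), the input is $\eta_0n$-regular there.
Let $u'=(1-\tau_0/\Lambda)u$, so that $u'\ge u/2$. Proposition \ref{p:step}
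gives $H(t-u')\le n/2\le u'/\Lambda$, and thus $u'$ is good.

Iterating, for every $\delta>0$ we reach a good
$u\le4\Lambda L/\eta_0+\delta$. By (\ref{eq:slope}),
$H(t)\le(1+1/\Lambda)u$. Hence $H(t)\le4(\Lambda+1)L/\eta_0$, and (\ref{eq:SH})
completes the proof. \ink

\pf{Theorem \ref{th:ht}}
Take the constants of Proposition \ref{p:htstep} and let
$\eta=\eta_0/(4(2\theta+1))$. Fix $t$ and
$n_*>4L^\eps_{\eta\eps}(t)/\eta_0$, and put $a(n)=2\theta n/\eps$. By
(\ref{eq:reg}),
\begin{equation}\label{eq:reg2}
 \mbox{for } n\ge n_*,\mbox{ the input is $\eta_0n$-regular on }
 [t-a(n)-n,\,t].
\end{equation}
Call $n\ge0$ good if the trajectory is defined at $t-a(n)$ and
$H(t-a(n))\le n$. As before, a good $n$ exists.

Let $n\ge n_*$ be good, and take $t_0=t-a(n)$ and $u=\theta n/\eps$. Then
$t_0+u=t-a(n/2)$, and $t_0+u+\Lambda n\le t$ because $\eps\le\theta/\Lambda$. By
(\ref{eq:reg2}) and Proposition \ref{p:htstep}, $n/2$ is good. Consequently
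there is a good $n<n_*$.

Fix such an $n$ and put $n'=2n_*$. If $a(n)<\Lambda n'$, then
$H(t)\le(1+\Lambda)n'$ by (\ref{eq:slope}). Otherwise apply Proposition
\ref{p:htstep} at scale $n'$, with $t_0=t-a(n)$ and
$u=a(n)-\Lambda n'\le\theta n'/\eps$. The required regularity follows from
(\ref{eq:reg2}) for $n_*$. We obtain $H(t-\Lambda n')\le c_1n'$, and so
$H(t)\le(c_1+\Lambda)n'$. Now let $n_*$ decrease to
$4L^\eps_{\eta\eps}(t)/\eta_0$ and use (\ref{eq:SH}). \ink

\pf{Theorem \ref{th:stat}}
{\em Part 1.} Denote the input by $\omega$ and the time shifts by
$\vartheta_t$. Given $\omega$, a trajectory is determined by the function
$(U,B)$, which we regard as a point of the Polish space
${\cal Y}=L^1_{\rm loc}(\R;\R^{2K})$. Let $y^s(\omega)$ be the standard
trajectory started empty at time $-s$, extended by zero to earlier times. By
(\ref{eq:bound}), the functions $y^s(\omega)$ are bounded at each time,
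uniformly in $s$. Their variation on $[a,b]$ is at most their size at $a$ plus
$2|X(a,b]|$. Hence $\{y^s(\omega)\}$ is relatively compact in ${\cal Y}$ for
a.e.\ $\omega$.

We claim that every limit point as $s\to\infty$ is a trajectory on $\R$. By
stationarity, $\liminf_{t\to\infty}L_\eta(t)/t=0$ a.s. So (\ref{eq:bound})
bounds the completion time of each instruction, uniformly in $s$. It also shows
that only finitely many instructions can be pending during a given bounded
interval, again uniformly in $s$. Along a subsequence, all completion times
converge, and the functions $T_k-T_k(0)$ converge locally uniformly. The times
at which instructions are taken then converge as well.

The increment of $T_k$ between consecutive completions in list $k$ equals a
fixed service time, so part 1 of Definition \ref{d:traj} holds in the limit.
Next consider a compact interval containing no arrival time and no limiting
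completion time. Far along the subsequence, the pending instructions and the
vector $Z$ on this interval are those of the limit. Any strict inequality
between limiting entry times also holds there. Given this information, part 2 of
Definition \ref{d:traj} and the rule of the discipline impose linear equations
on the increments of $T$, and these pass to the limit. The claim follows.

Define random probability measures on ${\cal Y}$ by
$\mu_n(\omega)=n^{-1}\int_0^n\delta_{y^s(\omega)}\,ds$. Let $(f_j)$ be a
countable family of continuous functions, bounded by $1$, that separates
probability measures on ${\cal Y}$. The vectors $(2^{-j}\mu_n(f_j))_j$ are
bounded in $L^2(\PP;\ell^2)$. By Mazur's lemma and passage to a subsequence,
there are deterministic convex combinations $\nu_n$ of $\{\mu_r:r\ge n\}$ such
that $\nu_n(f_j)$ converges a.s.\ for every $j$. By compactness, $\nu_n(\omega)$
converges weakly to some $\mu(\omega)$ for a.e.\ $\omega$. This measure is
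carried by the limit points considered above.

Since $y^s(\vartheta_t\omega)=\vartheta_ty^{s-t}(\omega)$, the measures
$\nu_n(\vartheta_t\omega)$ and $\vartheta_t\nu_n(\omega)$ differ by at most
$2|t|/n$ in total variation. Hence, for each $t$,
$\mu(\vartheta_t\omega)=\vartheta_t\mu(\omega)$ a.s. The measure
$\PP(d\omega)\mu(\omega,dy)$ is therefore invariant under the shifts. (Solutions
on an extension of this kind are studied for stochastic recursions in
\cite{ak}.)

\smallskip
{\em Part 2.} Choose $g$ with $\PP(cL_\eta(0)<g)>0$, and let ${\cal G}$ be the
event that $cL_\eta(0)<g$ and no job arrives in $(0,g]$. Since $L_\eta(0)$
depends only on the input up to time $0$, Condition \ref{c:gap} gives
$\PP({\cal G})>0$.

On ${\cal G}$, every tempered trajectory defined at time $0$ has $|B(0)|<g$. By
Lemma \ref{l:euler}, the network contains a job whenever an instruction is
pending, and then $|B|$ decreases at rate at least one. Hence no instruction is
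pending at time $g$.

By ergodicity, the set of $t$ with $\vartheta_t\omega\in{\cal G}$ is a.s.\
unbounded in both directions. For such a $t$, all tempered standard trajectories
defined at $t$ coincide on $[t+g,\infty)$. It follows that on each half line
$[a,\infty)$ the trajectory $y^s$ does not depend on $s$ for large $s$. The
limit is a stationary standard trajectory that depends only on past input, and
it is the only tempered one on $\R$. The last assertion follows in the same way
from Remark \ref{r:init}. \ink

\pf{Corollary \ref{cor:order}}
Let $0<a\le1\le z$ and $u_j=2^jz/a$. If $L^\eps_a(0)>z$, then for some $j\ge0$
the supremum in (\ref{eq:mom}) over $v\le u_j$ exceeds $2^{j-1}z$. By Markov's
inequality,
\begin{equation}\label{eq:tail}
 \PP(L^\eps_a(0)>z)\le c\sum_{j\ge0}\frac{(2^jz/a)^{p\beta}}{(2^{j-1}z)^p}
 \le c\,a^{-p\beta}z^{-p(1-\beta)} .
\end{equation}
We may assume that $\eta\le1$ in Theorem \ref{th:ht}. Take $a=\eta\eps$ and use
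(\ref{eq:ht}). \ink

\pf{Theorem \ref{th:lim}}
{\em Part 1.} Write $b=b_\eps$, and let hats denote the scaling used for $Z$.
For $t\ge t_0$, the definition (\ref{eq:L}) gives
$$
 L^\eps_{\eta\eps}(t)\le L^\eps_{\eta\eps}(t_0)
 +\sup_{I\subset(t_0,t]}\big|X^\eps(I)-|I|x^\eps\big| .
$$
By (\ref{eq:ht}) and the assumptions, the suprema of $\hat S^\eps$ over any
compact interval form a tight family.

Fix a compact interval and numbers $A,\kappa$, and take the constants of Lemma
\ref{l:ssc}. An interval of length $(A+\Lambda_1)b$ has length
$(A+\Lambda_1)\eps$ after scaling. Since $\xi$ is continuous, with probability
tending to one the input is $\eta_1b$-regular on all such intervals in the range
considered. Apply (\ref{eq:ssc1}) with $n=b$, on the event that
$\hat H^\eps\le A$ in this range. As $A$ and $\kappa$ are arbitrary,
$$
 \hat Z^\eps-\Delta\hat W^\eps\to0,\qquad C\hat B^\eps-G\hat W^\eps\to0
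$$
in probability, uniformly on compact sets.

By (\ref{eq:work}), the pair $(\hat W^\eps,\hat Y^\eps)$ satisfies (\ref{eq:sp})
with the prelimit version of $\zeta$, up to an error that vanishes in the same
sense. By (\ref{eq:osc}), the pairs $(\hat W^\eps,\hat Y^\eps-\hat Y^\eps(0))$
are tight with continuous limits. Equation (\ref{eq:sp}) and stationarity pass
to the limit. If $w_j>0$ on a compact interval, then under a Skorohod
representation so is $\hat W^\eps_j$ for small $\eps$. Hence $y_j$ is constant
on that interval.

\smallskip
{\em Part 2.} Here $R$ is a nonsingular $M$-matrix, so $G\ge0$. By \cite{hr},
equation (\ref{eq:sp}) has a unique solution $(w^0,y^0)$ on $[0,\infty)$ with
$w^0(0)=y^0(0)=0$, and it is a functional of $\zeta$.

For $a,t>0$ we have $|\hat X^\eps(-t)|\le L^\eps_{a\eps}(0)/b+at$. Since $\xi$
has stationary increments, it follows that $\xi(t)/t\to0$ in probability.
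Multiplying (\ref{eq:sp}) by $G$ gives
$y(t)-y(0)\ge\gamma t-\zeta(t)-Gw(0)$, and likewise for $y^0$. So all
coordinates of the nondecreasing functions $y$ and $y^0$ tend to infinity a.s.
By Lemma \ref{l:forget}, $w(t)-w^0(t)\to0$ a.s.

By stationarity, the law of $(\xi,w)$ is thus the limit, as $t\to\infty$, of
the law of $(\xi(t+\cdot)-\xi(t),w^0(t+\cdot))$. The latter depends only on the
law of $\xi$. \ink

\section{The deterministic estimates}

This section contains the proofs of Propositions \ref{p:step} and
\ref{p:htstep} and of Lemma \ref{l:ssc}. The rate vectors that occur converge to
$x$. All constants, including those implied by $O(\cdot)$, are uniform over a
neighborhood of $x$.

We begin with a consequence of regularity. Let the input be $\delta$-regular on
$I$. Consider a block of $q\ge1$ consecutive instructions of list $k$, all
issued during $I$, and let $a\le a'$ be their first and last times of issue. The
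block contains all instructions issued to list $k$ during $(a,a')$, and is
contained in those issued during $[a,a']$. Therefore
$q=\lambda_k(a'-a)+O(\delta)$, and similar estimates hold for the other
coordinates of $X$. Eliminating $a'-a$, we find that
\begin{equation}\label{eq:block}
\begin{array}{l}
 \mbox{the block has $P_{kl}q+O(\delta)$ instructions that point to $l$,}\\
 \mbox{and its total service time is $m_kq+O(\delta)$.}
\end{array}
\end{equation}
Also, every single service time issued during $I$ is at most $\delta$.

\begin{lemma}\label{l:comp}
Let the input be $\delta$-regular on $[t_0-H(t_0),t_1]$. Then, for
$t\in[t_0,t_1]$,
$$
 B(t)=MQZ(t)+O(\delta),\qquad H(t)\le c(|Z(t)|+\delta),\qquad
 |Z(t)|\le|x|H(t)+\delta ,
$$
where the parameters are those with respect to which the input is regular.
\end{lemma}

\noindent{\bf Proof:}
The pending instructions of list $k$ form a block issued during $[t-H(t),t]$,
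which is contained in the interval of regularity. Only the first of them has
received service. By (\ref{eq:block}), $U_{kl}=P_{kl}U_k+O(\delta)$ and
$B_k=m_kU_k+O(\delta)$. Then (\ref{eq:Z}) gives $U=QZ+O(\delta)$, which proves
the first assertion.

Suppose the oldest pending instruction belongs to list $k$. All later
instructions issued to that list by time $t$ are pending too, so
$U_k(t)\ge\lambda_kH(t)-\delta$. This proves the second assertion. The third
follows from $|Z(t)|\le|X[t-H(t),t]|$. \ink

The next lemma is a deterministic form of the passage to a fluid limit in
\cite{dai,br98}.

\begin{lemma}\label{l:fluid}
Let $x^i\to x$, $\eta_i\to0$, $\Lambda_i\to\infty$ and $n_i>0$. Consider
trajectories and times $t_i$ such that $\bar H=\limsup H^i(t_i)/n_i$ is finite.
Suppose the $i$th input is $\eta_in_i$-regular, with respect to $x^i$, on
$[t_i-H^i(t_i),t_i+\Lambda_in_i]$. Then, along a subsequence,
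$n_i^{-1}Z^i(t_i+n_i\,\cdot)$ converges locally uniformly to the first component
$\bar Z$ of a fluid solution for $x$, and $|\bar Z(0)|\le|x|\bar H$.
\end{lemma}

\noindent{\bf Proof:}
Shift $t_i$ to $0$, normalize $T^i(0)=0$, and divide times, service times and
counts by $n_i$. By Lemma \ref{l:comp} and the Lipschitz property, we may assume
that $Z^i(0)\to\bar Z(0)$ with $|\bar Z(0)|\le|x|\bar H$, and that
$T^i\to\bar T$ locally uniformly.

For $t\le\Lambda_i$, the instructions of list $k$ completed during $(0,t]$ form
a block issued in the interval of regularity. Its total service time differs
from $T^i_k(t)$ by at most $2\eta_i$. By (\ref{eq:block}), it has
$T^i_k(t)/m^i_k+O(\eta_i)$ members, of which
$P^i_{kl}T^i_k(t)/m^i_k+O(\eta_i)$ point to $l$. The external arrivals during
$(0,t]$ number $\alpha^it+O(\eta_i)$. Hence $Z^i$ converges locally uniformly to
$$
 \bar Z(t)=\bar Z(0)+\alpha t-(I-P')M^{-1}\bar T(t).
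$$

If a sum of coordinates of $\bar Z$ is positive on a compact interval, then the
same sum for $Z^i$ is positive there for large $i$. This gives the non-idling
and priority requirements of Definition \ref{d:fluid}. It also gives the HLPPS
requirement, since the ratios converge uniformly on such an interval.

Under FIFO, let $r^i_k(t)$ be the remaining service of the jobs present in class
$k$ at time $t$. Their instructions form a block, so
$r^i_k(t)\to m_k\bar Z_k(t)$. From time $t$ on, station $j$ works at full rate,
and exclusively on the jobs present there at $t$, until they have received all
their service. Hence
$$
 T^i_k\big(t+(Cr^i(t))_{j(k)}\big)-T^i_k(t)=r^i_k(t).
$$
Letting $i\to\infty$ gives the FIFO requirement. \ink

\pf{Proposition \ref{p:step}}
Let $\tau_0=\tau|x|$. If the proposition fails, then for each $i$ there is a
counterexample with $\eta_0=1/i$ and $\Lambda=2\tau_0+i$. Denote its initial
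time and scale by $t_i$ and $n_i$. By Lemma \ref{l:fluid}, a subsequence has a
fluid limit with $|\bar Z(0)|\le|x|$, and so $\bar Z(\tau_0)=0$. By Lemma
\ref{l:comp}, $H^i(t_i+\tau_0n_i)/n_i\to0$ along this subsequence. This is a
contradiction. \ink

\pf{Lemma \ref{l:ssc}}
Let $\bar Z$ be a fluid solution for $x$ with $|\bar Z(0)|\le a$, where $a>0$,
and let $\bar W=CM\bar Z$. By scaling and part 1 of Condition \ref{c:ht}, there
is $w$ with $|\bar Z(t)-\Delta w|\le a\,h(t/a)$. Since
$\bar Z-\Delta\bar W=(I-\Delta CM)(\bar Z-\Delta w)$, we obtain
\begin{equation}\label{eq:fl}
 |\bar Z(t)|\le a(1+2h(0)),\qquad
 |\bar Z(t)-\Delta\bar W(t)|+|CMQ\bar Z(t)-G\bar W(t)|\le c\,a\,h(t/a).
\end{equation}
Put $c_2=(1+2h(0))|x|$. With $a=A|x|$, choose $\ell$ such that
$c\,a\,h(\ell/a)<\kappa$.

If no choice of $\Lambda_1,\eta_1,\eps_1$ works, then there are counterexamples
with $\Lambda_1=\ell+i$, $\eta_1=1/i$ and $\eps_i\le1/i$. Pass to a subsequence
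along which $H^i(t_i)/n_i$ converges, to $\bar H\le A$ say, and Lemma
\ref{l:fluid} applies. By Lemma \ref{l:comp}, the scaled processes $CB^i$
converge locally uniformly to $CMQ\bar Z$. The second bound in (\ref{eq:fl})
shows that (\ref{eq:ssc1}) holds for large $i$. The first gives
$\sup|\bar Z|\le c_2\bar H$, so that (\ref{eq:ssc2}) holds for large $i$ too.
This is a contradiction. \ink

\pf{Proposition \ref{p:htstep}}
The constants $\theta$ and $c_1>1$ will be chosen below, in terms of the limiting
data only. Consider any sequence of trajectories that satisfy the hypotheses
with $\eps_i\to0$, $\eta_0=\eta_i\to0$ and $\Lambda=\Lambda_i\to\infty$. It
suffices to show that the conclusions hold for all large $i$ along some
subsequence. Indeed, if no $\Lambda,\eta_0,\eps_0$ worked, there would be such a
sequence consisting of counterexamples. Rescale so that $t_0=0$ and $n=1$. Then
$H^i(0)\le1$ and $u_i\le\theta/\eps_i$.

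\smallskip
{\em Step 1: the age stays bounded.} Let
$$
 \bar u_i=u_i\wedge\inf\{t\ge0:H^i(t)\ge c_1\}.
$$
By (\ref{eq:slope}), $H^i\le c_1$ on $[0,\bar u_i]$. We apply Lemma \ref{l:ssc}
with $A=c_1$ and $\kappa=\kappa_i$. Here $\kappa_i\to0$ so slowly that, for
large $i$, the constants of the lemma satisfy $\Lambda_1\le\Lambda_i$,
$\eta_1\ge\eta_i$ and $\eps_1\ge\eps_i$, and the corresponding $\ell_i$ satisfy
$\eps_i\ell_i\to0$.

Applying (\ref{eq:ssc2}) at time $0$ gives
\begin{equation}\label{eq:layer}
 |Z^i|\le2c_2\quad\mbox{on }[0,\ell_i].
\end{equation}
Applying (\ref{eq:ssc1}) at each time in $[0,\bar u_i]$ gives
\begin{equation}\label{eq:collapse}
 |Z^i-\Delta W^i|+|CB^i-GW^i|\le\kappa_i\quad\mbox{on }[\ell_i,\bar u_i].
\end{equation}
By regularity, $CV^i(s,t]-(t-s)e=-\eps_i\gamma^{\eps_i}(t-s)+O(\eta_i)$. So
(\ref{eq:work}) and (\ref{eq:collapse}) yield
\begin{equation}\label{eq:approx}
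 W^i(t)=W^i(\ell_i)-\eps_i(t-\ell_i)R\gamma+R\big(Y^i(t)-Y^i(\ell_i)\big)+o(1),
\end{equation}
uniformly for $t\in[\ell_i,\bar u_i]$.

By (\ref{eq:osc}), the oscillation of $W^i$ on this interval is at most
$c\theta+o(1)$. Combine this with (\ref{eq:layer}), (\ref{eq:collapse}) and Lemma
\ref{l:comp}. For large $i$ we obtain
$$
 \sup_{[0,\bar u_i]}H^i\le c_3(1+\theta),
$$
where $c_3$ depends on neither $c_1$ nor $\theta$. Choose
$c_1=c_3(1+\theta)+2$. Then $\bar u_i=u_i$ for large $i$, which proves the first
assertion.

\smallskip
{\em Step 2: the age contracts.} Suppose that $u_i=\theta/\eps_i$ along a
subsequence. For $t\in[0,\theta]$ put
$$
 w^i(t)=W^i\big(\ell_i\vee(t/\eps_i)\big),\qquad
 y^i(t)=Y^i\big(\ell_i\vee(t/\eps_i)\big)-Y^i(\ell_i).
$$
By (\ref{eq:approx}) and (\ref{eq:osc}), the oscillation of $(w^i,y^i)$ on any
$[s,t]$ is at most $c(t-s)+o(1)$, uniformly in $s$ and $t$. Hence a further
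subsequence converges uniformly to a continuous pair $(w,y)$, which satisfies
$w(t)=w(0)-tR\gamma+Ry(t)\ge0$. If $w_j>0$ on a compact interval, then $y^i_j$
is constant there for large $i$, and so is $y_j$.

By (\ref{eq:layer}), $|w(0)|\le c_4$, where $c_4=2c_2\max_km_k$. Choose
$\theta=\tau c_4$, with $\tau$ as in part 3 of Condition \ref{c:ht}. Then
$w(\theta)=0$. By (\ref{eq:collapse}), $Z^i(u_i)\to0$, and by Lemma
\ref{l:comp}, $H^i(u_i)\to0$. This proves the second assertion. \ink

\section{Appendix}

The first lemma is the multiclass form of a property of Euler routes in
\cite{bf94}.

\begin{lemma}\label{l:euler}
If $Z(t)=0$, then no instruction is pending at time $t$.
\end{lemma}

\noindent{\bf Proof:}
By (\ref{eq:Z}), $U_k=\sum_{l\ge1}U_{lk}$ for every $k$. So any list to which a
pending instruction points contains a pending instruction. Summing over $k$
shows that no pending instruction points to $0$.

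Suppose some instruction is pending, and let $\iota$ be the pending instruction
issued last. It points to a list $l\ne0$. Its successor $\iota'$ in the same
itinerary belongs to list $l$ and was issued after $\iota$, so $\iota'$ has been
completed. But list $l$ contains a pending instruction. That instruction was
issued no later than $\iota$, and therefore precedes $\iota'$. This is
impossible, because lists are completed in order. \ink

The next lemma is known; see \cite{kr}. We include a short proof.

\begin{lemma}\label{l:forget}
Let $R$ be completely-${\cal S}$ with nonpositive off-diagonal entries. Let
$(w,y)$ and $(w^0,y^0)$ be continuous solutions of (\ref{eq:sp}) on $[0,\infty)$
with the same $\zeta$. If all coordinates of $y$ and $y^0$ tend to infinity, then
$w(t)-w^0(t)\to0$.
\end{lemma}

\noindent{\bf Proof:}
There are $v>0$ and $\kappa<1$ with
$\sum_{i\ne j}|R_{ji}|v_i\le\kappa R_{jj}v_j$ for all $j$. Let
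$g=R^{-1}(w-w^0)$, which differs from $y-y^0$ by a constant, and let
$q(t)=\max_jg_j(t)^+/v_j$.

When $w_j(t)=0$ we have $(Rg(t))_j\le0$, and hence $g_j(t)\le\kappa v_jq(t)$.
While $w_j>0$, the function $g_j$ does not increase. Considering the last zero of
$w_j$ in $[s,t]$, if there is one, we get
$$
 g_j(t)\le\max\Big\{g_j(s),\ \kappa v_j\sup_{[s,t]}q\Big\}.
$$
Thus $q$ is nonincreasing. Moreover $q(t)\le\kappa q(s)$ whenever every $w_j$ has
a zero in $[s,t]$. Since $y_j\to\infty$, each $w_j$ has arbitrarily large zeros,
and so $q(t)\to0$. The same argument applies to $-g$. \ink

\pf{Proposition \ref{p:ex}}
Let $D$ be the diagonal matrix with $D_{jj}=\sum_{j(k)=j}\lambda_km_k^2$, and let
$\Delta=\diag(\lambda)MC'D^{-1}$. For both families, part 1 of Condition
\ref{c:ht} with this $\Delta$ is Bramson's theorem on convergence to equilibria
of critical fluid models \cite{br96a,br96b}, in the uniform form used in
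\cite{br98}.

Let $z\in\R^K$ be nonzero, $f=Q'z$ and $f_0=0$. Using
$\lambda=\alpha+P'\lambda$,
$$
 z'Q\,\diag(\lambda)z=f'\diag(\lambda)(I-P)f
 =\frac12\sum_k\alpha_kf_k^2
 +\frac12\sum_{k\ge1}\sum_{l\ge0}\lambda_kP_{kl}(f_k-f_l)^2 .
$$
This is positive, because $0$ can be reached from every class. The matrix
$MC'D^{-1}$ is injective. Hence
$$
 F=D^{-1}G=(MC'D^{-1})'\,Q\,\diag(\lambda)\,(MC'D^{-1})
$$
has a positive definite symmetric part, and so does $F^{-1}=RD$. All principal
minors of $R$ are therefore positive, and such a matrix is
completely-${\cal S}$. This proves part 2.

Let $(w,y)$ be as in part 3. It is Lipschitz by (\ref{eq:osc}). For a.e.\ $t$ we
have $G\dot w=\dot y-\gamma$ and $\dot w_j\dot y_j=0$ for all $j$. Therefore
$$
 \frac{d}{dt}\,\gamma'D^{-1}w=-\dot w'F\dot w\le-c|\dot w|^2 .
$$
If $w_j>0$ for some $j$, then $(G\dot w)_j=-\gamma_j$, so $|\dot w|$ is bounded
below by a positive constant. Thus $\gamma'D^{-1}w$ decreases at a rate bounded
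away from zero whenever $w\ne0$. This proves part 3.

Finally, $G\ge0$ and $\det G>0$, so for $J=2$ the off-diagonal entries of
$G^{-1}$ are nonpositive. With one class per station we may take $C=I$, and then
$R=M(I-P')M^{-1}$. \ink

\end{document}
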